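\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\na}{|\nabla|^\al}
\newcommand{\bxi}{\langle\xi\rangle}
\newcommand{\bt}{\langle t\rangle}
\newcommand{\bs}{\langle s\rangle}
\newcommand{\bz}{\langle z\rangle}

\begin{document}

\title[A short proof of modified scattering]
{A short proof of modified scattering for the $3$-d fractional Hartree
equation with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $i\partial_t u-\na u=\lambda(|x|^{-1}*|u|^2)u$ in
three space dimensions. For $\frac{17}{10}<\al<2$, Cho, Hwang and Yang proved
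that small localized solutions decay like $t^{-3/2}$ and that their Fourier
transforms converge in a weighted $L^\infty$ norm after a phase correction.
We give a short proof of their theorem, which covers $\frac32<\al<2$ and a
larger class of data. The weighted energy estimate is reduced to an elementary
commutator bound. Neither bilinear multiplier estimates nor an analysis of the
cubic phase is needed.
\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger equations with a fractional Laplacian arise in fractional quantum
mechanics \cite{La}. When the wave interacts with its own Coulomb field, one is
led to the Cauchy problem
\begin{equation}\label{equation}
\begin{cases}
i\partial_t u-\na u=Vu,\qquad V=\lambda|x|^{-1}*\rho,\qquad \rho=|u|^2,\\
u(0)=u_0,
\end{cases}
\end{equation}
for $u:\R\times\R^3\to\mathbb C$, with $1<\al<2$ and
$\lambda\in\R\setminus\{0\}$.

We write $\widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$, so that
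$\widehat V=4\pi\lambda|\eta|^{-2}\widehat\rho$. The profile
$v=e^{it\na}u$ has Fourier transform
$$
f(t,\xi):=\widehat v(t,\xi)=e^{it|\xi|^\al}\widehat u(t,\xi),
$$
and Duhamel's formula takes the form
\begin{gather}
f(t)=\widehat u_0-i\int_0^tK(s)f(s)\,ds,\label{duhamel}\\
K(t)g(\xi):=(2\pi)^{-3}\int e^{it(|\xi|^\al-|\xi-\eta|^\al)}
\widehat V(t,\eta)g(\xi-\eta)\,d\eta.\label{K}
\end{gather}
The operator $K(t)$ is unitarily equivalent to multiplication by $V(t)$.
For a dispersing solution its norm is of order $1/t$. This is not integrable,
and so the phase of $f$ has to be corrected as $t\to\infty$.

\begin{rk}
We recall some earlier results.

$(1)$ For the interaction $|x|^{-\gamma}$, the failure of linear scattering
when $0<\gamma\le1$ is shown in \cite{CHO}. Small data scattering for short-range
interactions is studied in \cite{CHO,C,CO}.

$(2)$ For $\al=2$ and the Coulomb interaction, modified scattering is due to
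Hayashi and Naumkin \cite{HN}. Other proofs were found by Kato and Pusateri
\cite{KP}, Van Hoose \cite{VH}, Nguyen and You \cite{NY}, and Pausader and Xie
\cite{PX}. In that case one has the explicit Schr\"odinger kernel and the
Galilean vector field $x+2it\nabla$. For $\al<2$ there is no such formula
for the kernel, and the vector field becomes a nonlocal operator.

$(3)$ Pusateri \cite{Pu} treated the nonlocal dispersion $\sqrt{1-\Delta}$ by
the method of space-time resonances. Cho, Hwang and Yang \cite{CHY} adapted
his approach to \eqref{equation} for $\frac{17}{10}<\al<2$. We know of no
other proof of their result.
\end{rk}

We prove the theorem of \cite{CHY} in the following stronger form.

\begin{thm}[Modified scattering]\label{main}
Let $\frac32<\al<2$, $N\ge40$ and $\theta>0$. Let
$\varphi\in C_0^\infty(\R^3)$ be real-valued and equal to $1$ near the origin,
and put $\delta=\min(\frac1{48},\frac{N\theta}{16})$. There is
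$\bar\ep_0>0$ such that, whenever
\begin{equation}\label{data}
\|u_0\|_{H^N}+\||x|^2u_0\|_{L^2}\le\ep_0\le\bar\ep_0,
\end{equation}
the problem \eqref{equation} has a unique solution $u\in C(\R;H^N)$, and
\begin{equation}\label{decay}
\|u(t)\|_{L^\infty}\lesssim\ep_0\bt^{-\frac32}.
\end{equation}
Define
\begin{equation}\label{B}
B_\al(t,\xi)=-\frac{\lambda}{\al(2\pi)^3}\int_0^t\!\int_{\R^3}
\left|\frac{\xi}{|\xi|^{2-\al}}-\frac{\sigma}{|\sigma|^{2-\al}}\right|^{-1}
|\widehat u(s,\sigma)|^2\,d\sigma\,\varphi(s^{-\theta}\xi)\frac{ds}{\bs}.
\end{equation}
Then there is a function $v_+$ with
\begin{equation}\label{asympt}
\big\|\bxi^5\big[e^{-iB_\al(t,\xi)}\widehat v(t,\xi)-v_+(\xi)\big]
\big\|_{L^\infty_\xi}\lesssim\ep_0\bt^{-\delta}\qquad(t>0).
\end{equation}
The analogous statement holds as $t\to-\infty$.
\end{thm}

Theorem 1.1 of \cite{CHY} concerns $\frac{17}{10}<\al<2$, $N=1500$ and
$\theta=\frac{3\al-5}{40(\al+1)}$. It assumes that
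$$
\|u_0\|_{H^N}+\|xu_0\|_{H^3}+\|(x\otimes x)u_0\|_{H^2}
+\|\bxi^5\widehat u_0\|_{L^\infty}\le\ep_0,
$$
which implies \eqref{data}, and it asserts \eqref{decay} and the convergence in
\eqref{asympt} with some exponent below $\min(\frac{2-\al}{3\al},\frac1{100})$.
For these parameters $\theta>\frac1{1080}$. Thus Theorem \ref{main} contains
that result and gives the exponent $\frac1{48}$.

As in \cite{HN,KP,Pu,CHY}, we combine slowly growing energy norms, a uniform
bound for $f$ and a refined linear decay estimate. Our argument is closest to
the one given for $\al=2$ by Nguyen and You \cite{NY}, from which we take two
ideas. The first is to treat \eqref{duhamel} as a linear equation, with a
potential controlled by the Lebesgue norms of $\rho$. The second is to derive
the asymptotic equation by cutting the integral \eqref{K} at a single radius
and using the decay of $\|\rho\|_{L^2}$ outside. We use the same cut to identify
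the phase \eqref{B}. This replaces the decomposition in five dyadic parameters
and the integrations by parts of \cite[Section 5]{CHY}.

The main obstacle for $\al<2$ is the weighted estimate. Differentiating
\eqref{K} produces commutators of $K$ with the group velocity
$$
a(\xi)=\nabla|\xi|^\al=\al|\xi|^{\al-2}\xi.
$$
For $\al=2$ they are just derivatives of $V$. In \cite{Pu,CHY} they are
estimated as bilinear multipliers with a null structure, after localizing three
frequencies and separating cases. We localize only $V$. Its piece at frequency
$r$ moves Fourier supports by at most $r$, so it acts almost independently on
cubes of diameter $r$. On each cube we may subtract a constant from $a$ without
changing the commutator, and the trivial $L^2$ bound is then sufficient
(Lemma \ref{comm}). The device is familiar from bilinear estimates \cite{KT}
and from the theory of finite propagation operators \cite{Roe}. It suits the
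present problem because it requires no smoothness of the symbol.

\begin{rk}
The phase \eqref{B} is the one defined in \cite[Section 5]{CHY}. In the arXiv
statement of their theorem, $|\widehat u(s,\sigma)|^2$ is misprinted as
$|\widehat u(\xi)|^2$. The condition that $\varphi=1$ near the origin is
implicit there, and is used in their high frequency estimate. If one assumes
only $\varphi(0)=1$, our proof gives the theorem with
$\delta=\min(\frac1{48},\frac\theta4)$: it suffices to use
$|1-\varphi(t^{-\theta}\xi)|\lesssim t^{-\theta}|\xi|$ in \eqref{cutoff}.
\end{rk}

\begin{rk}
The condition $\al>\frac32$ says that $\nabla^2a$, which has size
$|\xi|^{\al-3}$, is square integrable near the origin. We make no claim for
$1<\al\le\frac32$.
\end{rk}

Section 2 contains the local theory and Section 3 the linear decay estimate.
The energy norms are bounded in Section 4. In Section 5 we derive the
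asymptotic equation and prove Theorem \ref{main}. The commutator lemma and some
elementary facts about $a$ are proved in the appendix.

\medskip
{\it Notation}. From now on $\al,N,\theta,\varphi,\delta$ are as in Theorem
\ref{main}.

\noindent$\bullet$ Constants may depend on $\al,\lambda,N,\theta,\varphi$.
We write $\bxi=(1+|\xi|^2)^{1/2}$ and $h(\xi)=|\xi|^{\al-2}$.

\noindent$\bullet$ In a commutator $[b,S]=bS-Sb$, the function $b$ acts by
multiplication.

\noindent$\bullet$ We fix $\chi\in C_0^\infty(\{|\xi|<1\})$ with
$0\le\chi\le1$ and $\chi=1$ for $|\xi|\le\frac12$, and set
$\beta(\xi)=\chi(\xi)-\chi(2\xi)$. Sums in $r$ run over $2^{\mathbb Z}$, so
that $\sum_r\beta(\xi/r)=1$ for $\xi\ne0$.

\noindent$\bullet$ The energy norm of a function of $\xi$ is
$\|f\|_X=\|\bxi^Nf\|_{L^2}+\|f\|_{H^2}$. By \eqref{data},
$\|\widehat u_0\|_X\lesssim\ep_0$. We have
\begin{equation}\label{embed}
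\|f\|_{L^1}+\sup_{\xi\ne\zeta}\frac{|f(\xi)-f(\zeta)|}{|\xi-\zeta|^{1/2}}
+\|\bxi^{N/4}f\|_{L^\infty}\lesssim\|f\|_X.
\end{equation}
The first two bounds follow from the Cauchy--Schwarz and Sobolev inequalities.
For the third, apply
$\|g\|_{L^\infty}\lesssim\|g\|_{L^2}^{1/4}\|g\|_{H^2}^{3/4}$ to
$g=\chi(\cdot-\xi)f$.

\section{Local well-posedness}

By the Cauchy--Schwarz inequality on $\{|\eta|>R\}$, for every $R>0$,
\begin{equation}\label{split}
\int|\eta|^{-2}|G(\eta)|\,d\eta\lesssim
R\sup_{|\eta|\le R}|G(\eta)|+R^{-\frac12}\|G\|_{L^2}.
\end{equation}
Taking $G=\widehat\rho$ for any $\rho\in L^1\cap L^2$ and optimizing in $R$,
we get
\begin{equation}\label{coulomb}
\||\eta|^{-2}\widehat\rho\,\|_{L^1}\lesssim
\|\rho\|_{L^1}^{\frac13}\|\rho\|_{L^2}^{\frac23}.
\end{equation}

\begin{prop}\label{local}
For $u_0\in H^N$, the problem \eqref{equation} has a unique maximal solution
$u\in C((T_-,T_+);H^N)$. Its $L^2$ norm is constant, and $\|u(t)\|_{H^N}$ is
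unbounded on $[0,T_+)$ if $T_+<\infty$. Moreover,
\begin{equation}\label{tame}
\|Vu\|_{H^N}\lesssim
\Big(\|u\|_{L^2}^{\frac43}\|u\|_{L^\infty}^{\frac23}
+\|u\|_{L^2}\|u\|_{L^\infty}\Big)\|u\|_{H^N}.
\end{equation}
\end{prop}

\begin{proof}
We have $\bxi^N\lesssim\langle\xi-\eta\rangle^N+|\eta|^N$, and
$\||\eta|^{N-2}\widehat\rho\,\|_{L^1}\lesssim\|\rho\|_{H^N}$ because
$\langle\eta\rangle^{-2}\in L^2$. Young's inequality and \eqref{coulomb}
therefore give, for arbitrary $\rho$ and $g$,
$$
\|(|x|^{-1}*\rho)g\|_{H^N}\lesssim
\|\rho\|_{L^1}^{\frac13}\|\rho\|_{L^2}^{\frac23}\|g\|_{H^N}
+\|\rho\|_{H^N}\|g\|_{L^2}.
$$
We combine this with the standard product estimate \cite[Lemma A.8]{Tao}
$$
\|g_1g_2\|_{H^N}\lesssim
\|g_1\|_{L^\infty}\|g_2\|_{H^N}+\|g_1\|_{H^N}\|g_2\|_{L^\infty}.
$$
This proves \eqref{tame}, and shows that
$(u_1,u_2,u_3)\mapsto(|x|^{-1}*(u_1\overline{u_2}))u_3$ is bounded from
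$(H^N)^3$ to $H^N$. The nonlinearity is thus Lipschitz on bounded subsets of
$H^N$, and the contraction principle gives existence, uniqueness and the
continuation criterion. The $L^2$ norm is conserved because $V$ is real.
\end{proof}

\section{Time decay}

The next estimate is a variant of \cite[Proposition 3.1]{CHY}. We avoid dyadic
decompositions by taking the gradient of the phase as the variable of
integration.

\begin{prop}\label{linear}
Let $f\in X$, $t\ge1$ and $\widehat u=e^{-it|\xi|^\al}f$. Then
$$
\|u\|_{L^\infty}\lesssim
t^{-\frac32}\|\bxi^5f\|_{L^\infty}+t^{-\frac{13}8}\|f\|_X.
$$
\end{prop}

\begin{proof}
Let $R=t^{1/10}$ and $g=\chi(\cdot/R)f$. Then $\|g\|_{H^2}\lesssim\|f\|_X$ and
$\|f-g\|_{L^1}\lesssim R^{\frac32-N}\|f\|_X\le t^{-3}\|f\|_X$. It remains to
bound $\int e^{i\phi}g\,d\xi$, where $\phi=x\cdot\xi-t|\xi|^\al$ and $x$ is
fixed. Put
$$
z(\xi)=t^{-\frac12}\nabla\phi=t^{-\frac12}(x-ta(\xi)).
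$$
By Lemma \ref{velocity}, $\xi\mapsto z$ is a bijection of $\R^3$ and
$$
|\nabla z|\lesssim t^{\frac12}h,\qquad
|\nabla^2z|\lesssim t^{\frac12}h|\xi|^{-1},\qquad
|\det\nabla z|\sim t^{\frac32}h^3.
$$
In particular $\int\bz^{-m}h^3\,d\xi\lesssim t^{-3/2}$ for $m>3$. H\"older's
inequality with conjugate exponents $s,s'$ then gives
\begin{equation}\label{holder}
\int\bz^{-k}|G|\,d\xi\lesssim t^{-\frac3{2s}}\|h^{-\frac3s}G\|_{L^{s'}}
\qquad\text{if }ks>3.
\end{equation}

Define $Lg=pg+q\cdot\nabla g$, where $q=it^{-1/2}z\bz^{-2}$ and
$p=\bz^{-2}+\nabla\cdot q$. Then
$e^{i\phi}(Lg-g)=\nabla\cdot(e^{i\phi}qg)$. Since $a\in H^2_{\rm loc}$, we have
$q\in H^2_{\rm loc}$ and $p\in H^1_{\rm loc}$. Hence $qg$ and $qLg$ are
compactly supported $H^1$ functions, and using the identity twice we obtain
$$
\int e^{i\phi}g\,d\xi=\int e^{i\phi}L(Lg)\,d\xi.
$$
The coefficients satisfy
$$
|q|\le\frac{t^{-\frac12}}{\bz},\qquad
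|p|+|\nabla q|\lesssim\frac{1+h}{\bz^2},\qquad
|\nabla p|\lesssim\frac{t^{\frac12}(1+h)^2}{\bz^3}+\frac{h}{|\xi|\bz^2},
$$
and consequently
$$
|L(Lg)|\lesssim\frac{(1+h)^2|g|}{\bz^4}+\frac{h|g|}{t^{\frac12}|\xi|\bz^3}
+\frac{(1+h)|\nabla g|}{t^{\frac12}\bz^3}+\frac{|\nabla^2g|}{t\bz^2}.
$$
We apply \eqref{holder} to these four terms with $s=1,\frac32,\frac65,2$,
respectively:
\begin{align*}
\|L(Lg)\|_{L^1}&\lesssim t^{-\frac32}\Big(\|h^{-3}(1+h)^2g\|_{L^\infty}
+\||\xi|^{1-\al}g\|_{L^3}\Big)\\
&\quad+t^{-\frac74}\Big(\|h^{-\frac52}(1+h)\nabla g\|_{L^6}
+\|h^{-\frac32}\nabla^2g\|_{L^2}\Big).
\end{align*}
Now $h^{-1}\le\bxi^{1/2}$, and $|\xi|^{1-\al}\bxi^{-5}\in L^3$ since $\al<2$.
So the first bracket is $O(\|\bxi^5f\|_{L^\infty})$. By Sobolev's inequality the
second is $O(R^{5/4}\|g\|_{H^2})=O(t^{1/8}\|f\|_X)$.
\end{proof}

\section{Weighted energy estimate}

Our only a priori assumption is the decay of $u$.

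\begin{prop}[Weighted energy estimate]\label{energy}
There is $\ep_1\in(0,1]$ with the following property. Suppose that
$\|u_0\|_{H^N}+\||x|^2u_0\|_{L^2}\le\ep_0\le\ep_1$, that $0<T<T_+$, and that
\begin{equation}\label{apriori}
\|u(t)\|_{L^\infty}\le\ep_1\bt^{-\frac32}\qquad(0\le t\le T).
\end{equation}
Then for $0\le t\le T$, with constants independent of $T$,
\begin{align}
\|u(t)\|_{H^N}&\lesssim\ep_0\bt^{\delta/2},\label{HN}\\
\|f(t)\|_{H^2}&\lesssim\ep_0\bt^{\delta/2}.\label{H2}
\end{align}
\end{prop}

The constants in the proof are independent of $\ep_1\in(0,1]$.

\subsection{Proof of \eqref{HN}}
By \eqref{tame}, \eqref{apriori} and conservation of mass,
$\|Vu\|_{H^N}\lesssim\ep_1^2\bt^{-1}\|u\|_{H^N}$. Duhamel's formula and
Gronwall's inequality give $\|u(t)\|_{H^N}\lesssim\ep_0\bt^{C\ep_1^2}$, which
implies \eqref{HN} if $\ep_1$ is small. \qed

\subsection{Proof of \eqref{H2}}
We first bound the operator $K$ at a fixed time.

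\begin{lm}\label{Kbound}
Under the assumptions of Proposition \ref{energy}, for $0\le t\le T$ and
$g\in H^2$,
$$
\|K(t)g\|_{H^2}\lesssim\ep_1^2\bt^{-1}
\big(\|g\|_{H^2}+\log^2(2+t)\|g\|_{L^2}\big).
$$
\end{lm}

\begin{proof}
By density we may take $g\in C_0^\infty$. Let
$\widehat{V_r}=\beta(\cdot/r)\widehat V$, and let $K_r$ be the operator
\eqref{K} with $V_r$ in place of $V$. Then $K_r$ has norm $\|V_r\|_{L^\infty}$
on $L^2$ and enlarges supports by at most $r$. Thus Lemma \ref{comm} applies to
$K_r$.

We have $V_r=r^{-2}\,(r^3k(r\cdot))*\rho$ for a fixed Schwartz function $k$.
Also $\|\rho\|_{L^p}\le\ep_1^2\bt^{-3(1-1/p)}$ for $1\le p\le\infty$, by
\eqref{apriori} and conservation of mass. Young's inequality gives
\begin{equation}\label{Vr}
\|V_r\|_{L^\infty}\lesssim\ep_1^2r^{-2}\min(r,\bt^{-1})^3,\qquad
\|V_r\|_{L^3}\lesssim\ep_1^2r^{-2}\bt^{-2}.
\end{equation}
Summing the first bound, and using $\al<2$ for the last sum, we find
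\begin{equation}\label{sums}
\begin{gathered}
\sum_r\|V_r\|_{L^\infty}\lesssim\ep_1^2\bt^{-1},\qquad
\sum_rr\|V_r\|_{L^\infty}\lesssim\ep_1^2\bt^{-2},\\
\sum_rr^2\langle r\rangle^{2\al-4}\|V_r\|_{L^\infty}
\lesssim\ep_1^2\bt^{-3}\log(2+t).
\end{gathered}
\end{equation}
In particular $K=\sum_rK_r$ has norm $O(\ep_1^2\bt^{-1})$ on $L^2$, and it
remains to estimate $\sum_r\|\Delta K_rg\|_{L^2}$. Differentiation of \eqref{K}
gives $[\partial_j,K_r]=it[a_j,K_r]$. Since $\nabla\cdot a=\al(\al+1)h$, it
follows that
\begin{equation}\label{laplace}
\Delta K_rg=K_r\Delta g+2it[a_j,K_r]\partial_jg-t^2[a_j,[a_j,K_r]]g
+i\al(\al+1)t[h,K_r]g,
\end{equation}
with summation over $j$. The first term is controlled by \eqref{sums}.

({\it The commutators with $a$}.) By \eqref{osc}, we may use Lemma \ref{comm}
with $b=a_j$ and $m=Cr(|\xi|+r)^{\al-2}$. Since $-1<2\al-4<0$,
$$
m\lesssim r(1+|\xi|^{-1}),\qquad
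m^2\lesssim r^2\langle r\rangle^{2\al-4}(1+|\xi|^{-1}).
$$
Hardy's inequality $\||\xi|^{-1}G\|_{L^2}\le2\|\nabla G\|_{L^2}$ and
\eqref{sums} now give
\begin{align}
\sum_r\|[a_j,K_r]\partial_jg\|_{L^2}
&\lesssim\ep_1^2\bt^{-2}\|g\|_{H^2},\label{one}\\
\sum_r\|[a_j,[a_j,K_r]]g\|_{L^2}
&\lesssim\ep_1^2\bt^{-3}\log(2+t)\|g\|_{H^1}.\label{two}
\end{align}

({\it The commutator with $h$}.) As $h$ is unbounded, we write $h=h_1+h_2$
with $h_1=\max(|\xi|,r)^{\al-2}$. We have
$|\nabla h_1|\lesssim(|\xi|+r)^{\al-3}$, so Lemma \ref{comm} applies to $h_1$
with $m=Cr(|\xi|+r)^{\al-3}$. The function $h_2$ is supported in
$\{|\xi|\le r\}$ and satisfies
$$
0\le h_2\le\min\big(r|\xi|^{\al-3},\,r^{\al-1}|\xi|^{-1}\big).
$$
Since $H^2\subset L^2\cap L^\infty$ and $\al>\frac32$, we get
$$
\|[h_1,K_r]g\|_{L^2}+\|K_r(h_2g)\|_{L^2}
\lesssim r\|V_r\|_{L^\infty}\||\xi|^{\al-3}g\|_{L^2}
\lesssim r\|V_r\|_{L^\infty}\|g\|_{H^2}.
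$$
The remaining piece $h_2K_rg$ depends only on the values of $g$ on
$\{|\xi|\le2r\}$. Multiplication by $V_r$ maps $L^2$ to
$L^{6/5}\subset\dot H^{-1}$ with norm $O(\|V_r\|_{L^3})$. Hence, by \eqref{Vr},
$$
\|h_2K_rg\|_{L^2}\lesssim r^{\al-1}\|V_r\|_{L^3}\|g\|_{L^2(|\xi|\le2r)}
\lesssim\ep_1^2\bt^{-2}r^{\al-3}\min(r,1)^{\frac32}\|g\|_{H^2}.
$$
This is summable in $r$ because $\frac32<\al<3$. Together with \eqref{sums},
these bounds yield
\begin{equation}\label{three}
\sum_r\|[h,K_r]g\|_{L^2}\lesssim\ep_1^2\bt^{-2}\|g\|_{H^2}.
\end{equation}

Inserting \eqref{one}--\eqref{three} into \eqref{laplace}, we obtain
$$
\|Kg\|_{H^2}\lesssim\ep_1^2\bt^{-1}\big(\|g\|_{H^2}+\log(2+t)\|g\|_{H^1}\big).
$$
The lemma follows from $\|g\|_{H^1}^2\lesssim\|g\|_{L^2}\|g\|_{H^2}$.
\end{proof}

We now regard \eqref{duhamel} as a linear equation with $K$ given. On $[0,T]$
the operators $K(t)$ are strongly continuous on $L^2$, and by Lemma
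\ref{Kbound} they are uniformly bounded on $H^2$. The Picard iterates of
\eqref{duhamel} therefore converge to $f$ in $C([0,T];L^2)$ and stay bounded in
$H^2$. It follows that $\sup_{[0,T]}\|f(t)\|_{H^2}<\infty$. Since
$\|f(t)\|_{L^2}\lesssim\ep_0$, Lemma \ref{Kbound} gives
$$
\|f(t)\|_{H^2}\le C\ep_0\log^3(2+t)
+C\ep_1^2\int_0^t\|f(s)\|_{H^2}\frac{ds}{\bs}.
$$
By Gronwall's inequality,
$\|f(t)\|_{H^2}\lesssim\ep_0\log^3(2+t)\bt^{C\ep_1^2}$. We fix $\ep_1$ so that
$C\ep_1^2\le\delta/4$, both here and in the proof of \eqref{HN}. This proves
\eqref{H2}. \qed

\section{Modified scattering}

For $f\in X$ we set
$$
\Lambda(\xi)=\frac{\lambda}{(2\pi)^3}
\int\frac{|f(\sigma)|^2}{|a(\xi)-a(\sigma)|}\,d\sigma.
$$
Along a solution, \eqref{B} then reads
$B_\al(t,\xi)=-\int_0^t\Lambda(s,\xi)\varphi(s^{-\theta}\xi)\bs^{-1}\,ds$.
The following estimate at a fixed time gives the leading part of the
nonlinearity.

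\begin{prop}\label{leading}
Let $f\in X$ and $t\ge1$. Define $u$ by $\widehat u=e^{-it|\xi|^\al}f$, and
define $\rho,V,K$ as in \eqref{equation} and \eqref{K}. Then
$$
\|\Lambda\|_{L^\infty}\lesssim\|f\|_X^2,\qquad
\|Kf-t^{-1}\Lambda f\|_{L^\infty}\lesssim t^{-\frac{13}{12}}\|f\|_X^3.
$$
\end{prop}

\subsection{Proof of Proposition \ref{leading}}
By homogeneity we may assume $\|f\|_X=1$. We compare $\rho$ with the density
$\rho_0$ of free classical particles, defined by
$$
\int\psi(x)\rho_0(x)\,dx=(2\pi)^{-3}\int\psi(ta(\sigma))|f(\sigma)|^2\,d\sigma
$$
for all measurable $\psi\ge0$. Clearly
$\|\rho_0\|_{L^1}=\|\rho\|_{L^1}\lesssim1$. By Lemma \ref{velocity} and
\eqref{embed},
$$
\rho_0(ta(\sigma))=Ct^{-3}|\sigma|^{3(2-\al)}|f(\sigma)|^2\lesssim t^{-3}.
$$
Also $\rho\lesssim t^{-3}$, by Proposition \ref{linear} and \eqref{embed}.
Therefore
\begin{equation}\label{L2}
\|\rho\|_{L^2}+\|\rho_0\|_{L^2}\lesssim t^{-\frac32}.
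\end{equation}
Let $c_0=4\pi\lambda(2\pi)^{-3}$. The function $|x|^{-1}*\rho_0$ is continuous,
and its Fourier transform is integrable by \eqref{coulomb}. So for every $\xi$,
$$
t^{-1}\Lambda(\xi)=\lambda(|x|^{-1}*\rho_0)(ta(\xi))
=c_0\int|\eta|^{-2}\widehat{\rho_0}(\eta)e^{it\eta\cdot a(\xi)}\,d\eta.
$$
Now \eqref{coulomb} and \eqref{L2} give $|\Lambda|\lesssim1$. Comparing the last
formula with \eqref{K}, we also find
\begin{equation}\label{error}
(Kf-t^{-1}\Lambda f)(\xi)=c_0e^{it|\xi|^\al}\int|\eta|^{-2}G(\eta)\,d\eta,
\end{equation}
where
$$
G(\eta)=\widehat\rho(\eta)\widehat u(\xi-\eta)
-\widehat{\rho_0}(\eta)e^{it\eta\cdot a(\xi)}\widehat u(\xi).
$$
By \eqref{L2} and \eqref{embed}, $\|G\|_{L^2}\lesssim t^{-3/2}$.

Let $|\eta|\le R:=t^{-5/6}$. By \eqref{taylor} and \eqref{embed}, uniformly in
$\sigma\in\R^3$,
\begin{equation}\label{shift}
|\widehat u(\sigma-\eta)-e^{it\eta\cdot a(\sigma)}\widehat u(\sigma)|
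\lesssim t|\eta|^\al+|\eta|^{\frac12}\lesssim t^{-\frac14}.
\end{equation}
Since $\|\widehat u\|_{L^1}\lesssim1$, this implies
$$
\widehat\rho(\eta)-\widehat{\rho_0}(\eta)=(2\pi)^{-3}\int\widehat u(\sigma)\,
\overline{\big(\widehat u(\sigma-\eta)
-e^{it\eta\cdot a(\sigma)}\widehat u(\sigma)\big)}\,d\sigma=O(t^{-\frac14}).
$$
Using \eqref{shift} once more, with $\sigma=\xi$, we get
$|G(\eta)|\lesssim t^{-1/4}$ for $|\eta|\le R$. By \eqref{split}, the right side
of \eqref{error} is bounded by a constant times
$$
Rt^{-\frac14}+R^{-\frac12}t^{-\frac32}=2t^{-\frac{13}{12}}.
$$
This proves the proposition. \qed

\subsection{Proof of Theorem \ref{main}}
The equation is invariant under $u(t)\mapsto\overline{u(-t)}$, so it is enough
to consider $t\ge0$. Let $u$ be the maximal solution and let $\ep_0\le\ep_1$.
Suppose that \eqref{apriori} holds for some $0<T<T_+$. By Proposition
\ref{energy},
\begin{equation}\label{Xbound}
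\|f(t)\|_X\lesssim\ep_0\bt^{\delta/2}\qquad(0\le t\le T).
\end{equation}
The function $t\mapsto K(t)f(t)$ is continuous in $L^2$ and bounded in $H^2$,
hence continuous in the supremum norm. Thus \eqref{duhamel} holds at every $\xi$.
By Proposition \ref{leading}, $\Lambda$ is bounded on $[0,T]\times\R^3$, so
$B_\al$ is well defined, real, and Lipschitz in $t$.

Put $w=e^{-iB_\al}f$. For almost every $t\in[1,T]$,
$$
|\partial_tw|\le|Kf-t^{-1}\Lambda f|
+|\Lambda|\,\big|t^{-1}-\bt^{-1}\varphi(t^{-\theta}\xi)\big|\,|f|.
$$
We have $\varphi(t^{-\theta}\xi)=1$ unless $|\xi|\gtrsim t^\theta$, so
\eqref{embed} gives
\begin{equation}\label{cutoff}
\big|t^{-1}-\bt^{-1}\varphi(t^{-\theta}\xi)\big|\,|f|
\lesssim\big(t^{-3}+t^{-1-\frac{N\theta}4}\big)\|f\|_X.
\end{equation}
Since $4\delta=\min(\frac1{12},\frac{N\theta}4)$, Proposition \ref{leading} and
\eqref{Xbound} yield
$$
|\partial_tw|\lesssim t^{-1-4\delta}\|f\|_X^3
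\lesssim\ep_0^3t^{-1-5\delta/2}.
$$
For $1\le t\le t'\le\min(2t,T)$ we therefore have the two bounds
$$
|w(t')-w(t)|\lesssim\ep_0^3t^{-5\delta/2},\qquad
\bxi^{10}|w(t')-w(t)|\lesssim\ep_0t^{\delta/2}.
$$
The second comes from $|w|=|f|$, \eqref{embed} and $N\ge40$. We take their
geometric mean and sum over the intervals $[2^jt,2^{j+1}t]$ to obtain
\begin{equation}\label{cauchy}
\|\bxi^5(w(t')-w(t))\|_{L^\infty}\lesssim\ep_0^2t^{-\delta}
\qquad(1\le t\le t'\le T).
\end{equation}

For $t\le\min(1,T)$, \eqref{embed} and \eqref{Xbound} give
$\|u(t)\|_{L^\infty}+\|\bxi^5f(t)\|_{L^\infty}\lesssim\ep_0$. By \eqref{cauchy},
the bound $\|\bxi^5f(t)\|_{L^\infty}\lesssim\ep_0$ then holds on all of $[0,T]$.
Since $\delta/2<\frac18$, Proposition \ref{linear} and \eqref{Xbound} show that
\begin{equation}\label{improved}
\|u(t)\|_{L^\infty}\le C_1\ep_0\bt^{-\frac32}\qquad(0\le t\le T),
\end{equation}
with $C_1$ independent of $T$ and $\ep_0$. We may assume that $C_1\ge1$ and that
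$C_1$ exceeds the norm of the embedding $H^N\subset L^\infty$.

Choose $\bar\ep_0=\ep_1/(2C_1)$. The function
$t\mapsto\|u(t)\|_{L^\infty}$ is continuous, so \eqref{apriori} holds for small
$T$. Whenever it holds, \eqref{improved} improves it by a factor of two. Hence it
holds for every $T<T_+$, and \eqref{HN} with Proposition \ref{local} gives
$T_+=\infty$. Now \eqref{improved} is \eqref{decay}. By \eqref{cauchy}, $w(t)$ has
a limit $v_+$ in $\bxi^{-5}L^\infty$, and letting $t'\to\infty$ proves
\eqref{asympt} for $t\ge1$. For $0<t<1$ it follows from the uniform bound
$\|\bxi^5w\|_{L^\infty}\lesssim\ep_0$. \qed

\section{Appendix}

\begin{lm}\label{comm}
Let $r>0$, and let $S$ be a bounded operator on $L^2(\R^3)$ such that $Sg$ is
always supported within distance $r$ of the support of $g$. Let $b$ and $m$ be
continuous functions with
$$
|b(\zeta)-b(\xi)|\le m(\xi)\qquad\text{whenever }|\zeta-\xi|\le2r.
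$$
Then for compactly supported $g\in L^2$, with absolute constants,
$$
\|[b,S]g\|_{L^2}\lesssim\|S\|\,\|mg\|_{L^2},\qquad
\|[b,[b,S]]g\|_{L^2}\lesssim\|S\|\,\|m^2g\|_{L^2}.
$$
\end{lm}

\begin{proof}
Partition $\R^3$ into congruent cubes $Q$ of diameter $r$. Let $\xi_Q$ be the
center of $Q$ and let $Q^*$ be its closed $r$-neighborhood. Put
$$
g_Q=\mathbf 1_Qg,\qquad b_Q=\mathbf 1_{Q^*}(b-b(\xi_Q)).
$$
Every point of $Q^*$ is within $2r$ of every point of $Q$, so
$\|b_Q\|_{L^\infty}\le2\inf_Qm$. Constants commute with $S$, and $S$ maps
functions supported in $Q$ to functions supported in $Q^*$. Hence
$$
[b,S]g_Q=(b_QS-Sb_Q)g_Q,\qquad
[b,[b,S]]g_Q=(b_Q^2S-2b_QSb_Q+Sb_Q^2)g_Q.
$$
These functions have $L^2$ norms at most $4\|S\|\|mg_Q\|_{L^2}$ and
$16\|S\|\|m^2g_Q\|_{L^2}$, respectively. They are supported in the sets $Q^*$,
which have bounded overlap. Squaring and summing over $Q$ proves the lemma.
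\end{proof}

\begin{lm}\label{velocity}
The map $a$ is a bijection of $\R^3$ and belongs to $H^2_{\rm loc}$. For
$\xi\ne0$,
$$
|\nabla a|\lesssim h,\qquad|\nabla^2a|\lesssim h|\xi|^{-1},\qquad
\det\nabla a=\al^3(\al-1)h^3.
$$
Moreover, for all $\xi,\eta,\zeta\in\R^3$ and $r>0$,
\begin{gather}
|a(\zeta)-a(\xi)|\lesssim r(|\xi|+r)^{\al-2}
\qquad\text{if }|\zeta-\xi|\le2r,\label{osc}\\
\big||\xi-\eta|^\al-|\xi|^\al+\eta\cdot a(\xi)\big|\lesssim|\eta|^\al.
\label{taylor}
\end{gather}
\end{lm}

\begin{proof}
The map $a$ preserves directions and $|a(\xi)|=\al|\xi|^{\al-1}$, so it is a
bijection. The bounds on its derivatives follow from homogeneity, and they give
$a\in H^2_{\rm loc}$ because $\al>\frac32$. The matrix $\nabla a$ has eigenvalues
$\al h$, $\al h$ and $\al(\al-1)h$, which gives the determinant.

If $|\xi|\ge4r$, then \eqref{osc} follows from the mean value theorem. Otherwise
$a(\zeta)$ and $a(\xi)$ are both $O(r^{\al-1})$. Finally, the expression in
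\eqref{taylor} equals $\int_0^1\eta\cdot(a(\xi)-a(\xi-\tau\eta))\,d\tau$, and we
apply \eqref{osc} with $r=|\eta|$.
\end{proof}

\end{document}
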